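\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.54cm, right=2.54cm]{geometry}
\usepackage[algosection,algoruled,vlined,nofillcomment,linesnumbered]{algorithm2e}
\SetEndCharOfAlgoLine{}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\SetKwFunction{Count}{Count}
\SetKwFunction{Main}{Main}
\SetKwProg{myproc}{Procedure}{}{}

\newcommand{\Oh}[1]{\mathcal{O}\!\left(#1\right)}
\newcommand{\id}{\mathcal{I}}
\newcommand{\st}{\mathcal{S}}
\newcommand{\up}{{\uparrow}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\av}{\operatorname{av}}

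\title{Counting and ranking the ideals and antichains of a poset\\ in sublinear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the ideals of every poset can be counted exactly in a time that is polynomially smaller than the time needed to list them.
For a poset with $n$ elements and $N$ ideals, our deterministic algorithm takes time $\Oh{n^2N^{0.774}}$, and $n^2N^{1/2+o(1)}$ if the width is $o(\log N)$.
It builds a representation of all ideals and antichains that supports ranking, unranking, exact uniform sampling and optimization under size constraints.
For these tasks, this breaks the barrier of constant time per ideal, which Brenner and Fink recently reached by enumeration.

The main tool is a sharp inequality for the sizes of principal filters in a finite distributive lattice.
We also determine how far the result extends.
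Under the Strong Exponential Time Hypothesis, the only Boolean constraint languages with constants whose $N$ solutions can be counted in time $N^{1-c}$, up to a polynomial factor, are those describing linear equations or ideals of posets.
\end{abstract}

\section{Introduction}

\subsection{Enumeration and counting}

A list of combinatorial objects is often only an intermediate result.
One enumerates a set $X$ in order to count its elements, to tabulate a statistic, to find a best element under side constraints, or to number the elements consecutively.
Computing the number of a given element is called \emph{ranking}, and the inverse operation is called \emph{unranking}.
Unranking a random number gives a uniformly random element.

An enumeration algorithm with \emph{constant delay} spends a bounded time between two outputs, and thus time $\Oh{|X|}$ in total after preprocessing.
This is optimal if every element has to be visited, but the tasks above do not require that.
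We call an algorithm \emph{sublinear} if, for some fixed $c>0$, it takes time $\poly(m)\,(|X|+1)^{1-c}$ on every input of length $m$.

This asks for more than an improved worst-case bound such as $(2-\varepsilon)^n$ for a family of subsets of an $n$-element set.
A bound of that kind is of no use when $|X|$ is, say, $n^{100}$ or $2^{\sqrt n}$.
A sublinear algorithm saves a fixed power of $|X|$ in all ranges at once.

\subsection{Algorithms for poset ideals}

All posets $(P,\preceq)$ in this paper are finite, and subsets carry the induced order.
For $x\in P$, let $\up x=\{y\in P\colon x\preceq y\}$.
A set $I\subseteq P$ is an \emph{ideal} if $x\preceq y$ and $y\in I$ imply $x\in I$.
The set $\id(P)$ of all ideals is a distributive lattice under inclusion, and every finite distributive lattice arises in this way.
An \emph{antichain} is a set of pairwise incomparable elements, and the \emph{width} of $P$ is the largest size of an antichain.
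Taking maximal elements is a bijection from ideals to antichains.
We write $n=|P|$ and $N=|\id(P)|$.

The need to generate and label ideals arose in dynamic programming for scheduling under precedence constraints~\cite{SB78}.
Steiner~\cite{Ste86} listed them in time $\Oh{n}$ per ideal, and Squire~\cite{Squ95} in time $\Oh{\log n}$.
Pruesse and Ruskey~\cite{PR93} asked for constant time per ideal.
Brenner and Fink~\cite{BF26} achieved this for ideals and for antichains, with consecutive outputs differing in at most three elements.

Counting ideals is \#P-complete~\cite{PB83}.
Since antichains are the independent sets of the comparability graph, they can be counted in time $\Oh{1.2356^n}$~\cite{GL23}, but this may be far larger than $N$.
Wild~\cite{Wil14} compresses families of ideals by wildcards, and decision diagrams~\cite{Bry86,Knu11} are a general tool for the same purpose.
We are not aware of an earlier guarantee of the form $\poly(n)N^{1-c}$, for all posets, for these or any other exact methods.

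Approximate counting is a different matter.
There, square-root savings can be obtained for many problems by combining enumeration with sampling~\cite{CGMW26}.
Approximating $N$ is equivalent to the problem \#BIS~\cite{DGGJ04}, for which Liu and Yin~\cite{LY26} recently gave a subexponential randomized algorithm.
These methods do not provide exact counts or ranks.

\subsection{Our results}

We prove that exact counting and the related tasks have sublinear algorithms on all posets.
We first describe the inequality behind the analysis, then the algorithm, and finally its limits.
Throughout, let
\[
\tau=\log_2\tfrac54\approx0.322
\qquad\text{and}\qquad
\beta=\frac{2+\tau}{3}=\log_8 5<0.774 .
\]

\subsubsection{The filter inequality}

In a large distributive lattice, few elements are close to the top.
We measure closeness by the number of elements above a given one.

\begin{definition}
For a poset $Q$ and $I\in\id(Q)$, let $u_Q(I)$ be the number of ideals of $Q$ that contain $I$.
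For $s>0$, let
\[
F_s(Q)=\sum_{I\in\id(Q)}u_Q(I)^{-s}.
\]
\end{definition}

We write $E_w(z)=\sum_{j=0}^w z^j/j!$ for the truncated exponential series.

\begin{theorem}[Filter inequality]\label{thm:filter}
Every poset $Q$ of width at most $w$ satisfies
\[
F_2(Q)\le|\id(Q)|^{\tau}
\qquad\text{and}\qquad
F_1(Q)\le E_w(\ln|\id(Q)|).
\]
The first bound is attained whenever $Q$ is an antichain.
\end{theorem}

\subsubsection{Sublinear algorithms for ideals and antichains}

Algorithm~\ref{alg:count} is the classical recursion that includes or excludes a minimal element, with its results stored in a table.
Equivalently, it builds an ordered decision diagram along a linear extension.
Neither idea is new.
Our contribution is the proof that the table is always much smaller than $N$, whichever linear extension is used.

\begin{algorithm}[ht]
\caption{Counting the ideals of a poset.}
\label{alg:count}
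\myproc{\Count{subset $B$ of $P$}}{
  \lIf{$B=\emptyset$}{\Return{$1$}}
  \If{$B$ has no entry in the table $T$}{
    $x\gets$ the element of $B$ with the smallest label\;
    $T[B]\gets$ \Count{$B\setminus\{x\}$} $+$ \Count{$B\setminus\up x$}\;
  }
  \Return{$T[B]$}
}
\myproc{\Main{poset $P$}}{
  Label $P$ by $1,\dots,n$ so that $x\prec y$ implies $x<y$\;
  \Return{\Count{$P$}}
}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $P$ be a poset of width $w$ with $n$ elements and $N$ ideals, and let
\[
M=\min\left\{N^{\beta},\ \sqrt{N\,E_w(\ln N)}\right\}.
\]
Algorithm~\ref{alg:count} creates at most $nM$ table entries and computes $N$ in time $\Oh{n^2M}$.
In particular, the time is $\Oh{n^2N^{0.774}}$ for all posets, and $n^2N^{1/2+o(1)}$ if $w=o(\log N)$.
\end{theorem}

\paragraph{Idea of the analysis}
Cut the linear extension into a lower part $L$ and an upper part.
A subproblem at this cut is determined by the ideal $I$ of $L$ that it requires.
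Every ideal of $L$ containing $I$ extends the subproblem to an ideal of $P$.
Hence there are few subproblems for which $u_L(I)$ is large.
By the filter inequality, there are also few for which $u_L(I)$ is small.

\paragraph{Ranking, sampling and optimization}
The table represents all ideals and all antichains.
For integer weights $\omega\colon P\to\mathbb Z$, the weight of a set is the sum of the weights of its elements.

\begin{theorem}\label{thm:access}
Let $W=1+\sum_{x\in P}|\omega(x)|$.
In time $\Oh{n^2WM}$, one can compute for every $h$ the number of ideals of weight $h$.
Afterwards, ranking and unranking among the ideals of any given weight, in lexicographic order, take $\Oh{n}$ arithmetic operations each.
The same holds for antichains.
\end{theorem}

The choice $\omega=0$ gives access to all ideals, and $\omega=1$ gives access to the ideals of each fixed size.
We deduce sublinear algorithms for several \#P-hard and NP-hard problems on stable matchings and minimum cuts (Corollary~\ref{cor:apps}).

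\paragraph{Limited memory}
The table may be exponentially large in $n$.
A part of the saving remains with any amount of memory.

\begin{theorem}\label{thm:space}
For every integer $S\ge1$, the number $N$ can be computed in space $\Oh{n^2S}$ and time $\Oh{n^2S+n^3N/S^{0.29}}$.
In particular, for every constant $a$, it can be computed in polynomial space and time $\poly(n)+\Oh{N/n^a}$.
\end{theorem}

\subsubsection{Limits of sublinear counting}

Ideals are the solutions of systems of implications.
It is natural to ask which other constraints allow sublinear counting.
Let $\Gamma$ be a finite set of Boolean relations.
The problem $\#\mathrm{CSP}(\Gamma)$ asks for the number of solutions of a conjunction of relations from $\Gamma$.
A relation is \emph{affine} if it is the solution set of a linear system over $\mathbb F_2$.
It is a \emph{lattice relation} if it is closed under coordinatewise $\wedge$ and $\vee$.

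\begin{theorem}\label{thm:dichotomy}
Suppose that $\Gamma$ contains the unary relations $\{0\}$ and $\{1\}$.
\begin{enumerate}[(a)]
\item If all relations of $\Gamma$ are affine, or all are lattice relations, then $\#\mathrm{CSP}(\Gamma)$ has a sublinear algorithm.
\item In every other case, a sublinear algorithm with exponent $1-c$, where $0<c<1$, yields for every $k$ an algorithm that counts the solutions of a $k$-CNF formula on $n$ variables in time $2^{(1-c/2)n}\poly(n)$.
\end{enumerate}
\end{theorem}

The Strong Exponential Time Hypothesis~\cite{IP01} says that no $\varepsilon>0$ allows $k$-SAT to be solved in time $2^{(1-\varepsilon)n}$ for all $k$.
Under this hypothesis, Theorem~\ref{thm:dichotomy} is a complete classification.
The same three classes of languages occur in the trichotomy for approximate counting of Dyer, Goldberg and Jerrum~\cite{DGJ10}.
For ordered decision diagrams, we also show without any hypothesis that our bound does not extend from antichains to independent sets of general graphs (Proposition~\ref{prop:obdd}).

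We do not determine the best exponent for Algorithm~\ref{alg:count}.
It lies between $\log_32\approx0.631$ and $\beta$, while the exponent $1/2$ for small width cannot be lowered (Example~\ref{ex:tight}).

\medskip
Section~\ref{sec:filter} proves the filter inequality.
Section~\ref{sec:ideals} contains the analysis of the algorithm and its applications.
The lower bounds are in Section~\ref{sec:limits}.

\section{Principal filters in distributive lattices}\label{sec:filter}

In this section, we prove Theorem~\ref{thm:filter}.
We split the lattice into two parts and reduce each claim to an inequality in one variable.
This pattern of induction is familiar from sumset inequalities in the cube~\cite{Woo77,HS85}.
Here the induction step comes from the following case of the FKG inequality.

\begin{theorem}[Fortuin, Kasteleyn and Ginibre~\cite{FKG71}]\label{thm:fkg}
Let $\mathcal L$ be a finite distributive lattice.
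If $\mathcal U\subseteq\mathcal L$ is closed upwards and $\mathcal D\subseteq\mathcal L$ is closed downwards, then $|\mathcal U\cap\mathcal D|\,|\mathcal L|\le|\mathcal U|\,|\mathcal D|$.
\end{theorem}

\subsection{Splitting at a minimal element}

Let $Q$ be a non-empty poset and let $x$ be a minimal element.
Set $Q_1=Q\setminus\{x\}$ and $Q_0=Q\setminus\up x$.
The ideals of $Q$ containing $x$ are the sets $I\cup\{x\}$ with $I\in\id(Q_1)$.
The ideals avoiding $x$ are the ideals of $Q_0$.
Let
\[
q=\frac{|\id(Q_0)|}{|\id(Q)|},\qquad\text{so that}\qquad 1-q=\frac{|\id(Q_1)|}{|\id(Q)|}.
\]
Since $x$ is minimal, adding it to an ideal that avoids it gives an ideal again.
This map is injective, so $0<q\le1/2$.

\begin{lemma}\label{lem:split}
For every $s>0$, we have $F_s(Q)\le F_s(Q_1)+q^sF_s(Q_0)$.
\end{lemma}

\begin{proof}
For $I\in\id(Q_1)$, we have $u_Q(I\cup\{x\})=u_{Q_1}(I)$.
Thus the ideals containing $x$ contribute exactly $F_s(Q_1)$.

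Now let $I\in\id(Q_0)$.
Apply Theorem~\ref{thm:fkg} in $\id(Q)$, with $\mathcal U$ the set of ideals containing $I$ and $\mathcal D$ the set of ideals avoiding $x$.
This gives $u_{Q_0}(I)\le q\,u_Q(I)$, and hence $u_Q(I)^{-s}\le q^s u_{Q_0}(I)^{-s}$.
Summing over $I$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:calculus}
For $0\le q\le1/2$, we have $(1-q)^{\tau}+q^{2+\tau}\le1$.
\end{lemma}

\begin{proof}
Let $g(q)$ be the left-hand side.
Then $g(0)=1$ and $g(1/2)=\frac54\cdot2^{-\tau}=1$.
The derivative $g'(q)$ has the same sign as
\[
(2+\tau)\,q^{1+\tau}(1-q)^{1-\tau}-\tau .
\]
This expression is increasing on $[0,(1+\tau)/2]$.
So on $[0,1/2]$, the derivative changes sign at most once, from negative to positive.
Therefore $g$ attains its maximum at an endpoint.
\end{proof}

\subsection{Proof of the filter inequality}

\begin{proof}[Proof of Theorem~\ref{thm:filter}]
We use induction on $|Q|$.
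If $Q$ is empty, both sides of both inequalities equal $1$.
Otherwise, take $x$, $Q_0$, $Q_1$ and $q$ as above, and let $K=|\id(Q)|$.
Lemmas~\ref{lem:split} and~\ref{lem:calculus} give
\[
F_2(Q)\le\bigl((1-q)K\bigr)^{\tau}+q^2(qK)^{\tau}\le K^{\tau}.
\]

For the second inequality, note that $x$ is incomparable with all elements of $Q_0$.
Hence $Q_0$ has width at most $w-1$.
Let $z=\ln K$ and $z_1=\ln|\id(Q_1)|$.
Then $\ln|\id(Q_0)|\le z_1$ and $z-z_1=-\ln(1-q)\ge q$.
The derivative $E_w'=E_{w-1}$ is positive and non-decreasing on $[0,\infty)$.
Using Lemma~\ref{lem:split}, we obtain
\[
F_1(Q)\le E_w(z_1)+q\,E_{w-1}(z_1)\le E_w(z_1)+(z-z_1)E_w'(z_1)\le E_w(z).
\]

Finally, if $Q$ is an antichain with $m$ elements, then $F_2(Q)=\sum_j\binom mj4^{-j}=(5/4)^m=(2^m)^{\tau}$.
\end{proof}

\section{Sublinear algorithms for ideals and antichains}\label{sec:ideals}

\subsection{Preliminaries}

We identify $P$ with $\{1,\dots,n\}$, where $x\prec y$ implies $x<y$.
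The order is given by its adjacency matrix, from which such a labeling is found in time $\Oh{n^2}$.
For $0\le k\le n$, let $L_k=\{1,\dots,k\}$ and $R_k=P\setminus L_k$.
The set $L_k$ is an ideal of $P$, so $|\id(L_k)|\le N$.

For $I\in\id(L_k)$, the set of elements that remain \emph{available} is
\[
\av_k(I)=\{y\in R_k\colon\text{every }x\in L_k\text{ with }x\prec y\text{ lies in }I\}.
\]
By transitivity, $\av_k(I)$ is an ideal of $R_k$.
Moreover, $I\subseteq I'$ implies $\av_k(I)\subseteq\av_k(I')$.
The \emph{states at level $k$} are the members of
\[
\st_k=\{\av_k(I)\colon I\in\id(L_k)\}.
\]

\begin{lemma}\label{lem:states}
The arguments of \Count in Algorithm~\ref{alg:count} are exactly the members of $\st_0\cup\dots\cup\st_n$.
\end{lemma}

\begin{proof}
We have $\st_0=\{P\}$ and $\st_n=\{\emptyset\}$.
Let $B=\av_k(I)$ with $k<n$, and let $x=k+1$.
The ideals of $L_{k+1}$ that meet $L_k$ in $I$ are $I$ itself and, precisely when $x\in B$, the set $I\cup\{x\}$.
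Their states are
\[
\av_{k+1}(I)=B\setminus\up x
\qquad\text{and}\qquad
\av_{k+1}(I\cup\{x\})=B\setminus\{x\}.
\]
If $x\notin B$, then $B\setminus\up x=B$, because $B$ is an ideal of $R_k$.
Thus a non-empty state passes unchanged from level to level until its smallest label is reached.
There it is replaced by the two arguments of its recursive calls.
The claim follows by induction on the level.
\end{proof}

For $B\in\st_k$, define the ideal \emph{required} by $B$ as
\[
I_B=\{x\in L_k\colon x\prec y\text{ for some }y\in B\}\in\id(L_k).
\]
The maps $I\mapsto\av_k(I)$ and $B\mapsto I_B$ are an instance of the Galois connection of formal concept analysis~\cite{GW99}.
The number of states is also the cut quantity that underlies Boolean-width~\cite{BTV11}.

\begin{lemma}\label{lem:required}
The map $B\mapsto I_B$ is injective on $\st_k$, and
\[
\sum_{B\in\st_k}u_{L_k}(I_B)\le N.
\]
\end{lemma}

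\begin{proof}
Let $B=\av_k(I)$.
The definitions give $I_B\subseteq I$ and $B\subseteq\av_k(I_B)$.
By monotonicity, $\av_k(I_B)\subseteq\av_k(I)=B$.
Thus $B=\av_k(I_B)$, which proves injectivity.

Let $J$ be an ideal of $L_k$ that contains $I_B$.
We claim that $J\cup B$ is an ideal of $P$.
Everything below an element of $J$ lies in $L_k$, and hence in $J$.
An element below some $y\in B$ lies in $I_B\subseteq J$ if it belongs to $L_k$, and in $B$ if it belongs to $R_k$.
This proves the claim.
The sum in the lemma counts the pairs $(B,J)$, and different pairs give different ideals $J\cup B$.
\end{proof}

\subsection{Complexity analysis}

\begin{lemma}\label{lem:width}
For every $k$, we have $|\st_k|\le M$.
\end{lemma}

\begin{proof}
Write $u_B=u_{L_k}(I_B)$, and let all sums run over $B\in\st_k$.
By Lemma~\ref{lem:required}, Theorem~\ref{thm:filter} and $|\id(L_k)|\le N$, we have
\[
\sum u_B\le N,\qquad
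\sum u_B^{-2}\le F_2(L_k)\le N^{\tau},\qquad
\sum u_B^{-1}\le F_1(L_k)\le E_w(\ln N).
\]
H\"older's inequality gives
\[
|\st_k|=\sum u_B^{2/3}\,u_B^{-2/3}
\le\Bigl(\sum u_B\Bigr)^{2/3}\Bigl(\sum u_B^{-2}\Bigr)^{1/3}
\le N^{(2+\tau)/3}=N^{\beta}.
\]
The Cauchy--Schwarz inequality gives $|\st_k|^2\le\bigl(\sum u_B\bigr)\bigl(\sum u_B^{-1}\bigr)\le N\,E_w(\ln N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The element $x$ with the smallest label in $B$ is minimal in $B$.
Hence $|\id(B)|=|\id(B\setminus\{x\})|+|\id(B\setminus\up x)|$, and the algorithm is correct.

By Lemmas~\ref{lem:states} and~\ref{lem:width}, there are at most $nM$ distinct non-empty arguments.
Each of them makes its two recursive calls only once, so there are at most $2nM+1$ calls.
We store subsets as bit strings and the table as a binary trie.
Forming an argument, looking it up or inserting it takes time $\Oh{n}$.
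All counts are at most $2^n$, so an addition also takes time $\Oh{n}$.
The total time is $\Oh{n^2M}$.

For $z\ge w\ge1$, we have
\[
E_w(z)\le(z/w)^w\sum_{j=0}^w\frac{w^j}{j!}\le(ez/w)^w .
\]
With $z=\ln N$ and $w=o(\log N)$, this is $N^{o(1)}$.
\end{proof}

\begin{example}\label{ex:tight}
Let $P$ consist of $m$ disjoint chains with two elements each, and label the $m$ minimal elements first.
Then $N=3^m$, and every set of maximal elements is a state at level $m$.
This gives $2^m=N^{\log_32}$ states.

For small width, take two chains $a_1\prec\dots\prec a_m$ and $b_1\prec\dots\prec b_m$, with $a_i\prec b_j$ for $i\le j$.
Let $P$ consist of $r$ disjoint copies of this poset, and label all elements $a_i$ first.
The width is at most $2r$, and $N=\binom{m+2}{2}^r$.
At level $rm$, there are $(m+1)^r\ge\sqrt N$ states.
\end{example}

\subsection{Ranking, sampling and optimization}

We now store with each table entry $B$ its first element $x$ and pointers to $B\setminus\{x\}$ and $B\setminus\up x$.
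The result is an acyclic graph with source $P$ and sink $\emptyset$, in which every path has at most $n$ arcs.

\begin{proof}[Proof of Theorem~\ref{thm:access}]
Let $i_B(h)$ and $a_B(h)$ be the numbers of ideals and antichains of $B$ with weight $h$.
For $B=\emptyset$, they are $1$ if $h=0$ and $0$ otherwise.
For $B\ne\emptyset$, the first element $x$ is minimal, so the elements of $B$ incomparable with $x$ form $B\setminus\up x$.
Therefore
\begin{align*}
i_B(h)&=i_{B\setminus\up x}(h)+i_{B\setminus\{x\}}(h-\omega(x)),\\
a_B(h)&=a_{B\setminus\{x\}}(h)+a_{B\setminus\up x}(h-\omega(x)).
\end{align*}
In both formulas, the first term counts the sets avoiding $x$ and the second counts those containing $x$.
All weights of subsets lie in an interval of $W$ integers.
So all values are computed by $\Oh{nWM}$ additions, each taking time $\Oh{n}$.

Order sets lexicographically by their characteristic vectors, so that the sets avoiding $x$ come first.
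To find the set of rank $r\ge1$, compare $r$ with the first term $t$ of the recurrence.
If $r\le t$, omit $x$ and pass to the first subproblem.
Otherwise, include $x$ and pass to the second subproblem with rank $r-t$.
To rank a given set, follow its path and add $1$ to the sum of the terms $t$ at the steps where $x$ is included.
Both procedures take at most $n$ steps.
\end{proof}

\begin{corollary}\label{cor:apps}
The following problems can be solved exactly in time $N^{0.774}$ times a polynomial in the input length.
\begin{enumerate}[(a)]
\item Given a poset with $N$ ideals, rational profits and an integer $h$, find a most profitable ideal or antichain of size $h$.
\item Given a stable marriage instance with $N$ stable matchings, count them, and find one in which the total ranks of the two sides are as close as possible.
\item Given a network with $N$ minimum $s$--$t$ cuts, viewed as vertex bipartitions, count them, and find a most balanced one.
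\end{enumerate}
\end{corollary}

\begin{proof}
For (a), use the recurrences above with $\omega=1$, replacing the sum of the two counts by the larger of the two best profits.

For (b), the stable matchings correspond to the ideals of the rotation poset, which is computable in polynomial time.
Each rotation changes the total rank of each side by a fixed integer of polynomial size~\cite{GI89}.
Apply Theorem~\ref{thm:access} to the difference of these changes.

For (c), the minimum cuts correspond to the ideals of a poset of strong components of the residual graph of a maximum flow.
The source side is a fixed set together with the components in the ideal~\cite{PQ80}.
Apply Theorem~\ref{thm:access} with the sizes of the components as weights.
\end{proof}

\begin{remark}
The same graph supports constant delay enumeration.
Arrange the ideals in a tree, where the parent of $I\neq\emptyset$ is obtained by deleting its largest label $k$.
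The children of $I$ are found by starting at $\av_k(I)$, or at $P$ for the root, and following the pointers $B\mapsto B\setminus\up x$.
Each non-empty $B$ on this path gives the child $I\cup\{x\}$, with state $B\setminus\{x\}$.
Thus a depth-first traversal takes constant time per edge.
We use the standard rule of visiting a node on entry at even depth and on exit at odd depth.
Then consecutive outputs are at most three edges apart.
This recovers a Gray code of the kind obtained in~\cite{BF26}, although with much more memory and preprocessing.
\end{remark}

\subsection{Counting with limited memory}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
To count the ideals of a subposet $Q$, run Algorithm~\ref{alg:count} on $Q$ with an empty table.
Abort as soon as the table has more than $nS$ entries.
If the run is aborted, discard the table and apply the same procedure to $Q\setminus\{x\}$ and $Q\setminus\up x$, where $x$ is the first element of $Q$.
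Only one table exists at any time, so the space is $\Oh{n^2S}$.
Each run takes time $\Oh{n^2S}$.

By Theorem~\ref{thm:main}, a run is aborted only if $|\id(Q)|>S^{1/\beta}$.
The subproblems at one depth of the outer recursion represent disjoint sets of ideals of $P$.
Hence at most $N/S^{1/\beta}$ runs are aborted at each of the $n$ depths.
The number of runs is at most $1+2nN/S^{1/\beta}$, and the time bound follows from $1/\beta>1.29$.
For the last statement, take $S=\lceil n^{4(a+3)}\rceil$.
\end{proof}

\section{Limits of sublinear counting}\label{sec:limits}

\subsection{Independent sets in general graphs}

Both lower bounds use the standard conflict graph of partial assignments.
For integers $b\ge k\ge2$ and $q\ge2$, the vertices of $G(b,k,q)$ are the maps $\alpha\colon K\to\{1,\dots,q\}$, where $K$ is a $k$-subset of $\{1,\dots,b\}$.
Two vertices are adjacent if they disagree at some point of their common domain.
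An independent set is determined by the domains of its members and one common extension $z\in\{1,\dots,q\}^b$.
With $r=\binom bk$, it follows that
\begin{equation}\label{eq:few}
G(b,k,q)\text{ has }rq^k\text{ vertices and at most }2^rq^b\text{ independent sets.}
\end{equation}
The largest independent sets have size $r$.
They are the sets $A_z$ of all restrictions of one $z\in\{1,\dots,q\}^b$.

An ordered binary decision diagram for a Boolean function tests the variables in one fixed order.
For every $p$, it has at least as many nodes as there are distinct functions obtained by fixing the first $p$ variables, since each of these functions is computed by some node.

\begin{proposition}\label{prop:obdd}
For every $\varepsilon>0$, there are arbitrarily large graphs with $N$ independent sets and at most $N^{\varepsilon}$ vertices such that, in every variable order, an ordered binary decision diagram for the independent sets has at least $N^{1-\varepsilon}$ nodes.
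\end{proposition}

\begin{proof}
Consider $G(b,2,q)$ with any order of its $m\le b^2q^2$ vertices.
For $z\in\{1,\dots,q\}^b$, let $p$ be largest such that the domains of the members of $A_z$ among the first $p$ vertices do not cover $\{1,\dots,b\}$.
Call these members the head of $z$, and the other members its tail.
Let $C$ be the set covered by the head.
One further vertex completes the cover, so $|C|\ge b-2$.
The tail contains all members of $A_z$ whose domain has a point outside $C$, so it covers $\{1,\dots,b\}$.

There are at most $mb^2$ possible pairs $(p,C)$.
Some pair therefore occurs for at least $q^b/(mb^2)$ vectors $z$.
These vectors have at least $q^{b-2}/(mb^2)\ge q^{b-4}/b^4$ distinct restrictions to $C$.
Suppose that two of them, $z$ and $z'$, differ on $C$.
Then the tail of $z'$ forms an independent set with the head of $z'$, but not with the head of $z$.
So the two heads give distinct functions of the remaining variables, and the diagram has at least $q^{b-4}/b^4$ nodes.

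By~\eqref{eq:few}, we have $q^b\le N\le2^{b^2}q^b$.
Fix $b>4/\varepsilon$ and let $q$ grow.
\end{proof}

\begin{lemma}\label{lem:sat}
Let $0<c<1$ and $d\ge2$.
Suppose that the independent sets of every graph with $m$ vertices and $N$ independent sets can be counted in time $\Oh{m^dN^{1-c}}$.
Then, for every $k\geq 2$, the solutions of a $k$-CNF formula on $n$ variables can be counted in time $2^{(1-c/2)n}\poly(n)$.
\end{lemma}

\begin{proof}
Fix $b=\lceil2dk/c\rceil$ and $r=\binom bk$.
After adding fewer than $b$ dummy variables, split the variables into $b$ blocks of size $n/b$.
Let $q=2^{n/b}$, and view the vertices of $G(b,k,q)$ as assignments to $k$ blocks.
Delete every vertex that falsifies a clause contained in its blocks, and call the remaining graph $G$.
Each clause is contained in some $k$ blocks.
Hence the independent sets of size $r$ in $G$ correspond to the solutions of the formula.

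Let $g_j$ be the number of independent sets of size $j$ in $G$.
For $t=1,\dots,r+1$, replace every vertex by a clique of size $t$, and join two cliques completely if their vertices were adjacent.
By~\eqref{eq:few}, the new graph has $\Oh{2^{kn/b}}$ vertices and
\[
\sum_{j=0}^r g_jt^j\le(2t)^r\,2^n=\Oh{2^n}
\]
independent sets.
We construct it and count these sets in time $2^{dkn/b+(1-c)n}\poly(n)\le2^{(1-c/2)n}\poly(n)$.
Interpolation from the $r+1$ values gives $g_r$.
\end{proof}

\subsection{Boolean constraint languages}

We say that $\Gamma$ \emph{defines} a relation $R$ if there is a conjunction of relations from $\Gamma$, possibly with auxiliary variables, such that every tuple in $R$ has exactly one extension to a solution and every other tuple has none.
Such definitions can be composed, and substituting them into an instance preserves the number of solutions.
Let $\mathrm{NAND}=\{00,01,10\}$ and $\mathrm{OR}=\{01,10,11\}$.

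The next lemma follows the gadget arguments of~\cite{CH96,DGJ10}.
We include a proof because the uniqueness of extensions is essential when the running time depends on the number of solutions.

\begin{lemma}\label{lem:gadget}
Suppose that $\Gamma$ contains $\{0\}$, $\{1\}$, a relation that is not affine, and a relation that is not a lattice relation.
Then $\Gamma$ defines $\mathrm{NAND}$ or $\mathrm{OR}$.
\end{lemma}

\begin{proof}
By the symmetry between $0$ and $1$, we may assume that some $R\in\Gamma$ contains tuples $u,v$ but not $u\vee v$.
Fix each coordinate on which $u$ and $v$ agree to their common value.
Use a variable $x$ at the coordinates with $(u_i,v_i)=(1,0)$, and a variable $y$ at those with $(u_i,v_i)=(0,1)$.
The resulting binary relation contains $10$ and $01$ but not $11$.
If it is $\mathrm{NAND}$, we are done.
Otherwise it is $x\ne y$, and we may use negated variables from now on.

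A relation that is not affine contains tuples $u,v,v'$ but not $u\oplus v\oplus v'$.
By negating coordinates, we may assume that $u=0$.
Use the constant $0$ and the variables $x$, $y$, $z$ at the coordinates where $(v_i,v_i')$ is $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$, respectively.
This defines a ternary relation $T(x,y,z)$ that contains $000$, $101$ and $011$ but not $110$.

If fixing one variable of $T$ leaves exactly three tuples, then negations turn this binary relation into $\mathrm{NAND}$.
So assume that whenever $T$ contains three vertices of a face of the cube, it contains the fourth.
If $001\in T$, then the faces $x=0$ and $y=0$ give $010,100\in T$.
The face $z=0$ then gives $110\in T$, a contradiction.
Each of $010$, $100$ and $111$ would force $001\in T$, by the faces $x=0$, $y=0$ and $z=1$, respectively.
Thus $T=\{000,101,011\}$.
This defines $\mathrm{NAND}(x,y)$, with $z$ uniquely determined.
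\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
(a) Affine instances are counted by Gaussian elimination.

Let $R$ be a non-empty lattice relation.
It is defined by the unit clauses and implications that all its tuples satisfy.
Indeed, let $z$ satisfy these clauses.
For each $i$ with $z_i=1$, the least tuple of $R$ with a $1$ in coordinate $i$ exists and is at most $z$.
The least tuple of $R$ is also at most $z$.
The join of these tuples is $z$, so $z\in R$.

An instance consisting of lattice relations is therefore a system of unit clauses and implications, unless it contains an empty relation.
Propagate the unit clauses, and return $0$ in case of a contradiction or an empty relation.
Then contract the strong components of the remaining implications.
The solutions correspond to the ideals of the resulting poset, and Theorem~\ref{thm:main} applies.

(b) By Lemma~\ref{lem:gadget}, $\Gamma$ defines $\mathrm{NAND}$ or $\mathrm{OR}$.
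Given a graph, place this relation on every edge.
The solutions correspond to the independent sets or to their complements.
This is an instance of $\#\mathrm{CSP}(\Gamma)$ of polynomial size with the same number of solutions as the graph has independent sets.
Lemma~\ref{lem:sat} completes the proof.
\end{proof}

\end{document}
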